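\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hreg}{\h_{\operatorname{reg}}}
\newcommand{\Uh}{U_{\hbar}}
\newcommand{\fml}{[\![h]\!]}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\res}{\operatorname{res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf i}
\newcommand{\bin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
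\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Weyl groups and colliding points]
{Quantum Weyl groups, the Casimir connection of $\fsl_n$\\ and colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite--dimensional $\fsl_n$--module. Toledano Laredo showed that
the braid group actions on $V\fml$ given by the Casimir connection and by the
quantum Weyl group are equivalent. We give a short proof of this theorem which
does not use the Kohno--Drinfeld theorem. The intertwiner is written down
directly, by restricting solutions of the Knizhnik--Zamolodchikov equations of
a symmetric group to the diagonals where groups of points collide.
\end{abstract}
\maketitle

\section{Introduction}

A finite--dimensional module $V$ over a complex, simple Lie algebra $\g$
carries an action of a finite extension of the Weyl group. This action can be
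deformed to one of the braid group in two ways. The algebraic deformation is
given by the quantum Weyl group operators of $\Uh\g$ \cite{Lu,KR,LS}. The
analytic one is the monodromy of the Casimir connection $\nabla_\kappa$, due to
De Concini (unpublished), Millson--Toledano Laredo \cite{MTL} and
Felder--Markov--Tarasov--Varchenko \cite{FMTV}. De Concini and Toledano Laredo
conjectured that the two deformations are equivalent.

For $\g=\fsl_n$ this is the main theorem of \cite{TL1}. The proof given there
uses Howe duality to turn $\nabla_\kappa$ into a Knizhnik--Zamolodchikov (KZ)
connection. It then applies the Kohno--Drinfeld theorem \cite{Ko,Dr2}, and
returns to the quantum Weyl group through quantum Howe duality and a
computation with the universal $R$--matrix. Bodish and Motorin \cite{BM} have
recently followed the same route for $\iota$quantum Weyl groups. The conjecture
was proved for all $\g$ in \cite{TL3,TL4}, and for Kac--Moody algebras in
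\cite{ATL}, by constructing quasi--Coxeter structures and establishing their
rigidity. Related results based on Stokes matrices include a semiclassical
version of the conjecture \cite{Bo} and an analytic construction of
$U_q\mathfrak{gl}_n$--modules \cite{Xu}.

Our purpose is to give an elementary proof for $\fsl_n$. By Schur--Weyl
duality, we may take $V=(\IC^n)^{\otimes N}\otimes_{\fS_N}M$ for some
$\fS_N$--module $M$. The space $\cM$ of solutions of the $M$--valued KZ
equations in $N$ points is a module over the Hecke algebra $\cH$, so that
\[
\cV=(\IC^n\fml)^{\otimes N}\otimes_{\cH}\cM
\]
is a $\Uh\fsl_n$--module deforming $V$. The point of the proof is that
suitably symmetric solutions stay holomorphic when the $N$ points collide in
groups of sizes $\mu_1,\ldots,\mu_n$. Up to a scalar function, their
restrictions to this diagonal are the horizontal sections of $\nabla_\kappa$ of
weight $\mu$. This identifies $V\fml$ with $\cV$. A generator of the braid
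group then acts on both sides by the element $\tau_w\in\cH$ which carries one
group of points past the next:
\[
\text{monodromy of }\nabla_\kappa
\ \overset{\text{Prop. \ref{pr:monodromy}}}{\longleftrightarrow}\
\tau_w
\ \overset{\text{Prop. \ref{pr:weyl}}}{\longleftrightarrow}\
\text{quantum Weyl group.}
\]

No associator, twist or universal $R$--matrix occurs. Besides the standard
facts which enter into the definition of the two actions, we quote only
classical Schur--Weyl duality, the flatness of the KZ connection, and Jimbo's
formulae for the action of $\cH$ on tensor space. The idea of comparing
$\nabla_\kappa$ with a KZ connection through a duality is that of \cite{TL1},
and its relation on zero weight spaces to the KZ connection of the Weyl group
is studied in \cite{TL2}. What we add is the passage to the diagonals, which
reaches all weight spaces and takes the place of the Kohno--Drinfeld theorem.
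The argument is specific to type $A$.

Section \ref{se:actions} defines the two actions. Section \ref{se:KZ} treats
the KZ equations near a diagonal, and section \ref{se:SW} deduces the monodromy
of $\nabla_\kappa$. The quantum Weyl group operators are computed in section
\ref{se:tensor}. The theorem is stated and proved in section \ref{se:main}.

\section{Two actions of the braid group}\label{se:actions}

Throughout, $h$ is a formal variable and
\[
\ii=\sqrt{-1},\qquad \hbar=2\pi\ii h,\qquad q^c=e^{c\hbar}.
\]
A power series in $h$ is called holomorphic if each of its coefficients is. Let
$\g=\fsl_n$, with diagonal Cartan subalgebra $\h\subset\IC^n$, Weyl group
$W=\fS_n$ and simple reflections $s_i$. Let $v_1,\ldots,v_n$ be the standard
basis of $\IC^n$ and $e_{kl}$ the matrix units. We fix a finite--dimensional
$\g$--module $V$. All normalisations agree with those of \cite{TL1}.

\subsection{The Casimir connection}

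This is the flat connection on $\hreg\times V$ given by
\begin{equation}\label{eq:casimir}
\nabla_\kappa=d-h\sum_{k<l}\kappa_{kl}\,d\log(y_k-y_l),
\qquad
\kappa_{kl}=e_{kl}e_{lk}+e_{lk}e_{kl}.
\end{equation}
Fix a real base point $x\in\h$ with $x_1>\cdots>x_n$. Let $\gamma_i$ be the
path from $x$ to $s_ix$ which turns $x_i$ and $x_{i+1}$ anticlockwise through
the angle $\pi$ about their midpoint. It represents the generator $T_i$ of
$B_n=\pi_1(\hreg/W)$. The monodromy representation on $V\fml$ is
\begin{equation}\label{eq:pikappa}
\pi_\kappa(T_i)=\tilde s_i\,\cP(\gamma_i),
\end{equation}
where $\cP$ is parallel transport and
$\tilde s_i=\exp(e_{i,i+1})\exp(-e_{i+1,i})\exp(e_{i,i+1})\in SL_n(\IC)$.
Thus $\tilde s_iv_i=-v_{i+1}$ and $\tilde s_iv_{i+1}=v_i$, while $\tilde s_i$
fixes the other $v_k$.

\subsection{The quantum Weyl group}\label{ss:qW}

Let $\Uh\g$ be the Drinfeld--Jimbo algebra, with generators $E_i,F_i,H_i$
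normalised by $[E_i,F_i]=(q^{H_i}-q^{-H_i})/(q-q^{-1})$. The $H_i$ are
primitive and
\begin{equation}\label{eq:coproduct}
\Delta(E_i)=E_i\otimes q^{H_i}+1\otimes E_i,
\qquad
\Delta(F_i)=F_i\otimes1+q^{-H_i}\otimes F_i.
\end{equation}
One makes $V\fml$ into a $\Uh\g$--module through an algebra isomorphism
$\Uh\g\cong U\g\fml$ which is the identity on $\h$ and modulo $h$
\cite[Prop. 4.3]{Dr1}. Any $\Uh\g$--module which is free of finite rank over
$\IC\fml$ and reduces to $V$ modulo $h$ is isomorphic to $V\fml$. Indeed, such
a module is a formal deformation of the $\g$--module $V$, and
$H^1(\g,\End V)=0$ by Whitehead's lemma.

Write $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $Y^{(a)}=Y^a/[a]!$, with $Y^{(a)}=0$
for $a<0$. The quantum Weyl group action is $\pi_W(T_i)=S_i$, where
\begin{equation}\label{eq:S}
S_i\,\xi=\sum_{\substack{a,b,c\geq0\\ b-a-c=m}}
(-1)^bq^{b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)}\xi
\qquad\text{if }H_i\xi=m\xi.
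\end{equation}
This is Lusztig's operator $T''_{i,1}$ \cite[5.2.1]{Lu}. In \cite{TL1} it is
written, following \cite{Sa}, as a product of three $q$--exponentials and
$q^{H_i(H_i+1)/2}$. That product takes $H_i$--weight $m$ to $-m$, and expanding
it gives \eqref{eq:S}.

\section{Knizhnik--Zamolodchikov equations near a diagonal}\label{se:KZ}

Let $M$ be a finite--dimensional $\fS_N$--module. Denote the transpositions in
$\fS_N$ by $\sigma_{ab}$ and set $\sigma_a=\sigma_{a,a+1}$. The group $\fS_N$
acts on $\IC^N$ by $(wz)_{w(a)}=z_a$, and preserves the set $X_N$ of points
with distinct coordinates. The KZ equations for an $M\fml$--valued function are
\begin{equation}\label{eq:KZ}
df=h\,\omega f,
\qquad
\omega=2\sum_{a<b}(\sigma_{ab}-1)\,d\log(z_a-z_b).
\end{equation}
They are equivariant and flat \cite{Ko}: $w^*\omega=w\,\omega\,w^{-1}$ and
$d\omega=0=\omega\wedge\omega$. By a solution on an open set $D\subset\IC^N$ we
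mean a function which is holomorphic on all of $D$ and satisfies \eqref{eq:KZ}
on $D\cap X_N$. It is equivariant under a subgroup $G$ preserving $D$ if
$f(gz)=gf(z)$ for all $g\in G$.

The next lemma is the only analysis we need.

\begin{lemma}\label{le:extension}
Let $G\subset\fS_N$ be a subgroup and $D\subset\IC^N$ a simply--connected,
$G$--stable domain which meets the hyperplane $z_a=z_b$ only if
$\sigma_{ab}\in G$. Let $p\in D$ be fixed by $G$. Then $f\mapsto f(p)$ is a
bijection from the $G$--equivariant solutions on $D$ onto $M^G\fml$.
\end{lemma}

\begin{proof}
The value at $p$ of an equivariant function is invariant. Conversely, let
$\sum_ju_jh^j\in M^G\fml$. For $f=\sum_jf_jh^j$, the equations to be solved are
\[
df_j=\omega f_{j-1},\qquad f_j(p)=u_j,
\]
where $f_{-1}=0$. They force $f_0=u_0$. Suppose that $f_0,\ldots,f_j$ have been
found, and are holomorphic and equivariant. If $\sigma_{ab}\in G$, the function
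\[
(\sigma_{ab}-1)f_j(z)=f_j(\sigma_{ab}z)-f_j(z)
\]
is divisible by $z_a-z_b$. The form $\omega f_j$ is therefore holomorphic on
$D$. It is closed, since $d(\omega f_j)=-\omega\wedge\omega f_{j-1}=0$. Hence
it has a unique primitive $f_{j+1}$ with value $u_{j+1}$ at $p$. For $g\in G$,
the function $g^{-1}f_{j+1}(gz)$ is another such primitive, so $f_{j+1}$ is
equivariant.
\end{proof}

\subsection{The Hecke algebra}

Let $\cM$ be the space of solutions on the convex set
\[
C=\{z\in\IC^N\mid\re z_1>\cdots>\re z_N\}.
\]
Evaluation at any point of $C$ identifies it with $M\fml$, and solutions are
constant modulo $h$, so that $\cM/h\cM=M$. The generators $\tau_a$ of $B_N$ act
on $\cM$ by monodromy:
\begin{equation}\label{eq:tau}
(\tau_af)(z)=\sigma_af(\sigma_az),\qquad z\in C.
\end{equation}
Here $f$ is continued from $C$ to $\sigma_aC$ through the half of their common
wall on which $\im z_a>\im z_{a+1}$. Modulo $h$, $\tau_a$ acts as $\sigma_a$.

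Let $\cH$ be the quotient of the group algebra of $B_N$ over $\IC\fml$ by the
relations
\begin{equation}\label{eq:hecke}
(\tau_a-1)(\tau_a+q^{-2})=0.
\end{equation}
Note that $\cH/h\cH=\IC\fS_N$.

\begin{lemma}\label{le:hecke}
The operators \eqref{eq:tau} make $\cM$ a left $\cH$--module.
\end{lemma}

\begin{proof}
We apply Lemma \ref{le:extension} to $G=\{1,\sigma_a\}$ and to the convex set
$D$ on which $\re z_b>\re z_c$ for all $b<c$ with $(b,c)\neq(a,a+1)$. Let
$u\in M$. If $\sigma_au=u$, we obtain $f\in\cM$ with $f\equiv u$ modulo $h$ and
$\tau_af=f$.

If $\sigma_au=-u$, apply the lemma to $M\otimes\operatorname{sgn}$ and replace
$h$ by $-h$. This gives a holomorphic function $\varphi\equiv u$ on $D$ with
\[
\sigma_a\varphi(\sigma_az)=-\varphi(z),
\qquad
d\varphi=2h\sum_{b<c}(\sigma_{bc}+1)\,d\log(z_b-z_c)\,\varphi.
\]
Then $f=\varphi\prod_{b<c}(z_b-z_c)^{-4h}$ lies in $\cM$, and
$\tau_af=-e^{-4\pi\ii h}f=-q^{-2}f$.

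These eigenvectors of $\tau_a$ span $\cM$ modulo $h$, and therefore span $\cM$.
\end{proof}

\begin{remark}
Lemma \ref{le:hecke} is well known \cite{Ko,Ch,Du}. The use of equivariance to
read the poles of $\omega$ as divided differences is the mechanism which links
\eqref{eq:KZ} to Dunkl operators \cite{Du}.
\end{remark}

\subsection{Blocks of points}\label{ss:blocks}

Let $\mu\in\IN^n$ have sum $N$. Cut $\{1,\ldots,N\}$ into consecutive, possibly
empty, blocks $I_1,\ldots,I_n$ of sizes $\mu_1,\ldots,\mu_n$, and let
$\fS_\mu\subset\fS_N$ be the subgroup preserving each block. For $y\in\IC^n$,
let $y^\mu\in\IC^N$ be the point whose coordinates indexed by $I_k$ all equal
$y_k$. The point $x^\mu$ lies in the closure of $C$.

Let $\cM_\mu\subset\cM$ consist of the solutions which extend to an
$\fS_\mu$--equivariant solution on a small ball about $x^\mu$. Such a ball
meets $C$ in a non--empty convex set, so Lemma \ref{le:extension} gives an
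isomorphism
\begin{equation}\label{eq:evaluation}
\cM_\mu\xrightarrow{\ \sim\ }M^{\fS_\mu}\fml,\qquad f\mapsto f(x^\mu).
\end{equation}

Now fix $1\leq i<n$ and set
\[
\mu'=s_i\mu,\qquad r=\mu_i\mu_{i+1}.
\]
Let $w\in\fS_N$ add $\mu_{i+1}$ to the elements of $I_i$, subtract $\mu_i$ from
those of $I_{i+1}$, and fix all others. Then
\begin{equation}\label{eq:w}
w\,\fS_\mu\,w^{-1}=\fS_{\mu'},\qquad w^{-1}x^{\mu'}=(s_ix)^\mu.
\end{equation}

Choose a small, generic $\epsilon\in\IR^N$ with $\epsilon_1>\cdots>\epsilon_N$.
The path $\delta(t)=\gamma_i(t)^\mu+\epsilon$ runs in $X_N$ from $C$ to
$w^{-1}C$. For $a\in I_i$ and $b\in I_{i+1}$, the real parts of $z_a$ and $z_b$
agree exactly once along $\delta$, and $\im z_a>\im z_b$ at that time. These
$r$ times are distinct, and no other real parts ever agree. Suppose that the
$j$th crossing exchanges the points in positions $a_j$ and $a_j+1$, counted by
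decreasing real part. Then $w=\sigma_{a_r}\cdots\sigma_{a_1}$, and we set
\[
\tau_w=\tau_{a_r}\cdots\tau_{a_1}.
\]
Applying \eqref{eq:tau} at each crossing gives, for $f\in\cM$,
\begin{equation}\label{eq:tauw}
(\tau_wf)(z)=w\,f(w^{-1}z),\qquad z\in C,
\end{equation}
where $f$ is continued along $\delta$.

\section{The Casimir connection and Schur--Weyl duality}\label{se:SW}

Let $\fS_N$ act on $(\IC^n)^{\otimes N}$ on the right, by
$(\xi_1\otimes\cdots\otimes\xi_N)g=\xi_{g(1)}\otimes\cdots\otimes\xi_{g(N)}$.
In this section we take
\begin{equation}\label{eq:V}
V=(\IC^n)^{\otimes N}\otimes_{\fS_N}M.
\end{equation}
By Schur--Weyl duality, every irreducible finite--dimensional $\g$--module is
of this form.

The weights of $(\IC^n)^{\otimes N}$ are labelled by the $\mu\in\IN^n$ with sum
$N$. The weight space of $\mu$ has as a basis the $\fS_N$--orbit of
\[
v_\mu=v_1^{\otimes\mu_1}\otimes\cdots\otimes v_n^{\otimes\mu_n},
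\]
whose stabiliser is $\fS_\mu$. Hence $u\mapsto v_\mu\otimes u$ identifies
$M^{\fS_\mu}$ with the weight space $V[\mu]$.

For $k\neq l$, the operator $e_{kl}e_{lk}$ changes a factor $v_k$ of $v_\mu$
into $v_l$, and then changes either that factor or one in $I_l$ into $v_k$.
Thus $e_{kl}e_{lk}v_\mu=v_\mu(\mu_k+\sum_{a\in I_k,b\in I_l}\sigma_{ab})$, and
\begin{equation}\label{eq:kappa}
\kappa_{kl}\,v_\mu=v_\mu\Bigl(c_{kl}+2\sum_{a\in I_k,\,b\in I_l}(\sigma_{ab}-1)\Bigr),
\qquad
c_{kl}=\mu_k+\mu_l+2\mu_k\mu_l.
\end{equation}
Set $\chi_\mu(y)=\prod_{k<l}(y_k-y_l)^{hc_{kl}}$, using real logarithms at
$y=x$. By \eqref{eq:evaluation}, we have an isomorphism
\begin{equation}\label{eq:res}
\res_\mu:\cM_\mu\xrightarrow{\ \sim\ }V[\mu]\fml,
\qquad
\res_\mu f=\chi_\mu(x)\,v_\mu\otimes f(x^\mu).
\end{equation}

\begin{proposition}\label{pr:monodromy}
In the notation of \S\ref{ss:blocks}, if $f\in\cM_\mu$ then
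$\tau_wf\in\cM_{\mu'}$ and
\[
\pi_\kappa(T_i)\res_\mu f=
(-1)^{\mu_i}q^{\,r+(\mu_i+\mu_{i+1})/2}\,\res_{\mu'}(\tau_wf).
\]
\end{proposition}

\begin{proof}
The path $\gamma_i(t)^\mu$ traces a semicircle, or a single point. It is fixed
pointwise by $\fS_\mu$, and avoids the hyperplanes $z_a=z_b$ with $a,b$ in
different blocks. The set $D$ of points within a small distance of it therefore
satisfies the hypotheses of Lemma \ref{le:extension}, with $G=\fS_\mu$ and
$p=x^\mu$. It follows that the germ of $f$ at $x^\mu$ extends to an equivariant
solution on $D$, which we again denote by $f$.

Rescaling $\epsilon$, we may assume that $\delta$ lies in $D$. By \eqref{eq:w}
and \eqref{eq:tauw}, $\tau_wf$ then extends to an $\fS_{\mu'}$--equivariant
solution near $x^{\mu'}$, and
\begin{equation}\label{eq:value}
(\tau_wf)(x^{\mu'})=w\,f\bigl((s_ix)^\mu\bigr).
\end{equation}

Next, let $\xi\in\h$. The derivative in the direction $\xi^\mu$ kills $z_a-z_b$
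when $a$ and $b$ lie in the same block. Hence
\[
\partial_{\xi^\mu}f=2h\sum_{k<l}\ \sum_{a\in I_k,\,b\in I_l}
\frac{\xi_k-\xi_l}{z_a-z_b}\,(\sigma_{ab}-1)f
\]
on $D\cap X_N$, and by continuity on all of $D$. Setting $z=y^\mu$ and
comparing with \eqref{eq:kappa}, we see that
\[
\psi(y)=\chi_\mu(y)\,v_\mu\otimes f(y^\mu)
\]
is a horizontal section of $\nabla_\kappa$ along $\gamma_i$. Since
$\psi(x)=\res_\mu f$, the left--hand side of the asserted formula is
$\tilde s_i\psi(s_ix)$.

Along $\gamma_i$, the argument of $y_i-y_{i+1}$ increases by $\pi$, while the
other differences $y_k-y_l$, $k<l$, stay in the right half--plane. The final
value of $\chi_\mu$ is therefore $q^{c_{i,i+1}/2}\chi_{\mu'}(x)$. Moreover,
\begin{equation}\label{eq:vw}
v_{\mu'}w=v_1^{\otimes\mu_1}\otimes\cdots\otimes
v_{i+1}^{\otimes\mu_i}\otimes v_i^{\otimes\mu_{i+1}}
\otimes\cdots\otimes v_n^{\otimes\mu_n}
=(-1)^{\mu_i}\tilde s_iv_\mu.
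\end{equation}
Thus
\[
\tilde s_i\psi(s_ix)=(-1)^{\mu_i}q^{c_{i,i+1}/2}\,\chi_{\mu'}(x)\,
v_{\mu'}\otimes w\,f\bigl((s_ix)^\mu\bigr),
\]
and \eqref{eq:value} completes the proof.
\end{proof}

\begin{remark}
Formula \eqref{eq:kappa} and the factor $\chi_\mu$ are the Schur--Weyl
counterparts of \cite[Prop. 3.3 and Thm. 3.5]{TL1}.
\end{remark}

\section{Braid group actions on quantum tensor space}\label{se:tensor}

Let $E_i,F_i,H_i$ act on $\IC^n\fml$ by $e_{i,i+1}$, $e_{i+1,i}$ and
$e_{ii}-e_{i+1,i+1}$, and on
\[
\cT=(\IC^n\fml)^{\otimes N}
\]
through \eqref{eq:coproduct}. By \cite{Ji}, there is a right action of $\cH$ on
$\cT$, commuting with $\Uh\g$, in which $\tau_a$ acts on the factors $a$ and
$a+1$ by
\begin{equation}\label{eq:jimbo}
v_k\otimes v_l\longmapsto
\begin{cases}
q^{-1}v_l\otimes v_k&\text{if }k<l,\\
v_k\otimes v_k&\text{if }k=l,\\
q^{-1}v_l\otimes v_k+(1-q^{-2})\,v_k\otimes v_l&\text{if }k>l.
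\end{cases}
\end{equation}
This is a direct check on two and three tensor factors. Modulo $h$, we recover
the actions of $\g$ and $\fS_N$ on $(\IC^n)^{\otimes N}$.

We only need to know $S_i$ on the vectors $v_\mu$. We begin with $n=2$, and
drop the index $i$.

\begin{lemma}\label{le:rank one}
Let $n=2$, and let $\xi$ lie in a tensor power of $\IC^2\fml$. Then
\[
\text{\rm(i)}\quad S(v_1\otimes\xi)=-q\,v_2\otimes S\xi,
\qquad\qquad
\text{\rm(ii)}\quad S\,v_2^{\otimes m}=v_1^{\otimes m}\quad(m\geq0).
\]
\end{lemma}

\begin{proof}
If $\eta$ has weight $j$, then \eqref{eq:coproduct} gives
\begin{align}
E^{(a)}(v_1\otimes\eta)&=v_1\otimes E^{(a)}\eta,\notag\\
F^{(b)}(v_1\otimes\eta)&=q^{-b}v_1\otimes F^{(b)}\eta+v_2\otimes F^{(b-1)}\eta,\notag\\
E^{(a)}(v_2\otimes\eta)&=v_2\otimes E^{(a)}\eta+q^{j+a-1}v_1\otimes E^{(a-1)}\eta.
\label{eq:Ev2}
\end{align}

(i) We may assume that $\xi$ has weight $m$. Put
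$\xi_{a,b,c}=E^{(a)}F^{(b)}E^{(c)}\xi$. When $b-a-c=m+1$, the three formulae
yield
\begin{multline*}
(-1)^bq^{b-ac}E^{(a)}F^{(b)}E^{(c)}(v_1\otimes\xi)\\
=(-1)^b\,v_1\otimes\bigl(q^{-ac}\xi_{a,b,c}+q^{-(a-1)c}\xi_{a-1,b-1,c}\bigr)
+(-1)^bq^{b-ac}\,v_2\otimes\xi_{a,b-1,c}.
\end{multline*}
Sum over $a,b,c$. The two sums involving $v_1$ cancel after the shift
$(a,b)\mapsto(a+1,b+1)$ in the second one. The remaining sum is
$-q\,v_2\otimes S\xi$.

(ii) Put $\xi=v_2^{\otimes m}$, a lowest weight vector of weight $-m$. Then
$E^{(c)}\xi=0$ for $c>m$, and
$F^{(b)}E^{(c)}\xi=\left[\begin{smallmatrix}m+b-c\\b\end{smallmatrix}\right]E^{(c-b)}\xi$
for $c\leq m$. Substituting $c=m-a+b$ in \eqref{eq:S}, we find
\[
S\xi=\sum_{a=0}^mq^{-a(m-a)}
\Biggl(\sum_{b=0}^a(-1)^bq^{b(1-a)}\bin{a}{b}\Biggr)E^{(a)}E^{(m-a)}\xi.
\]
By the $q$--binomial theorem, the inner sum vanishes for $a>0$. Hence
$S\xi=E^{(m)}\xi$, which equals $v_1^{\otimes m}$ by \eqref{eq:Ev2} and
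induction on $m$.
\end{proof}

\begin{proposition}\label{pr:weyl}
In the notation of \S\ref{ss:blocks}, we have in $\cT$
\[
S_i\,v_\mu=(-q)^{\mu_i}q^{\,r}\,v_{\mu'}\tau_w.
\]
\end{proposition}

\begin{proof}
The factors $v_k$ with $k\neq i,i+1$ are killed by $E_i,F_i,H_i$, and may be
ignored in computing $S_i$. Lemma \ref{le:rank one} and \eqref{eq:vw} then give
$S_iv_\mu=(-q)^{\mu_i}v_{\mu'}w$.

The sequence of indices of $v_{\mu'}$ has no inversions, and that of
$v_{\mu'}w=v_{\mu'}\sigma_{a_r}\cdots\sigma_{a_1}$ has $r$. Each of these $r$
adjacent transpositions must therefore create one. Only the first case of
\eqref{eq:jimbo} thus occurs in computing
$v_{\mu'}\tau_{a_r}\cdots\tau_{a_1}$, so that
$v_{\mu'}\tau_w=q^{-r}v_{\mu'}w$.
\end{proof}

\begin{remark}
Lemma \ref{le:rank one}(i) is a special case of the known formula for the
coproduct of $S$ \cite{KR,LS}, \cite[\S5.3]{Lu}. Proposition \ref{pr:weyl} is
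the tensor space form of \cite[Thm. 6.5]{TL1}, where the case
$\mu=(1,\ldots,1)$ is credited to Baumann \cite{Ba}. Crossings of blocks are
also familiar from webs and the $q$--Schur category \cite{CKM,Br}.
\end{remark}

\section{Equivalence of the two actions}\label{se:main}

We can now prove the theorem of Toledano Laredo \cite[Thm. 7.1]{TL1}.

\begin{theorem}\label{th:main}
For any finite--dimensional $\fsl_n$--module $V$, and with $\hbar=2\pi\ii h$,
there is a $\IC\fml$--linear automorphism of $V\fml$ which commutes with $\h$
and intertwines $\pi_\kappa$ with $\pi_W$. In particular, for every weight
$\mu$ of $V$, the two representations of $B_n$ on
$\bigoplus_{\nu\in W\mu}V[\nu]\fml$ are equivalent.
\end{theorem}

\begin{proof}
Both actions respect direct sums, so we may assume that $V$ is given by
\eqref{eq:V}. Using Lemma \ref{le:hecke}, form the $\Uh\g$--module
\[
\cV=\cT\otimes_{\cH}\cM.
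\]
Since $\cH/h\cH=\IC\fS_N$, its reduction modulo $h$ is the $\g$--module $V$.

We first check that $\cV$ is free over $\IC\fml$. Choose a surjection of
$\cH$--modules $\cH^p\to\cM$, with kernel $L$. Then $\cV$ is the cokernel of
the induced map $\jmath:\cT\otimes_\cH L\to\cT^p$. As $\cM$ has no torsion,
$L/hL\to(\IC\fS_N)^p$ is injective. It splits by Maschke's theorem, so $\jmath$
is injective modulo $h$. If now $ht=\jmath(\lambda)$ with $t\in\cT^p$, it
follows that $\lambda=h\lambda'$, and hence that $t=\jmath(\lambda')$. Thus
$\cV$ has no torsion and, being finitely generated, is free. By \S\ref{ss:qW},
it is isomorphic to $V\fml$ as a $\Uh\g$--module.

It therefore suffices to find an $\h$--equivariant isomorphism
$\Phi:V\fml\to\cV$ such that $\Phi\,\pi_\kappa(T_i)=S_i\,\Phi$. Using
\eqref{eq:res}, define $\Phi$ on each weight space by
\begin{equation}\label{eq:Phi}
\Phi(\res_\mu f)=q^{\theta(\mu)}\,v_\mu\otimes f
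\qquad(f\in\cM_\mu),
\qquad\text{where }\ \theta(\mu)=\frac12\sum_{k=1}^nk\mu_k.
\end{equation}
This map preserves weights. It is an isomorphism, because both modules are free
of finite rank and $\Phi$ reduces to the identity of $V$ modulo $h$. Finally,
$\theta(\mu')=\theta(\mu)+(\mu_i-\mu_{i+1})/2$, so Propositions
\ref{pr:monodromy} and \ref{pr:weyl} give
\begin{align*}
\Phi\bigl(\pi_\kappa(T_i)\res_\mu f\bigr)
&=(-1)^{\mu_i}q^{\,r+(\mu_i+\mu_{i+1})/2+\theta(\mu')}\;v_{\mu'}\otimes\tau_wf\\
&=q^{\theta(\mu)}(-q)^{\mu_i}q^{\,r}\;v_{\mu'}\tau_w\otimes f\\
&=S_i\,\Phi(\res_\mu f).\qedhere
\end{align*}
\end{proof}

\end{document}
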